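\documentclass{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb,mathtools}
\usepackage[colorlinks]{hyperref}
\usepackage[parfill]{parskip}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{claim}{Claim}
\newtheorem{question}{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newtheorem*{notation}{Notation}
\numberwithin{equation}{section}

\newcommand{\rk}{\operatorname{rk}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\HD}{\mathsf{HD}}
\newcommand{\Feas}{\mathsf{Feas}}
\newcommand{\bbC}{\mathbb{C}}
\newcommand{\bbF}{\mathbb{F}}
\newcommand{\bbP}{\mathbb{P}}
\newcommand{\bbQ}{\mathbb{Q}}
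\newcommand{\bbR}{\mathbb{R}}
\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\bfr}{\mathbf{r}}
\newcommand{\calC}{\mathcal{C}}
\newcommand{\calF}{\mathcal{F}}
\newcommand{\calP}{\mathcal{P}}

\title{The complexity of the Hadamard decomposition problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The Hadamard decomposition problem asks whether a given matrix is the entry-wise product of matrices of prescribed ranks. It arises in data analysis and in the compression of neural networks, where it is approached by local optimization. We determine its computational complexity. Over any infinite field of characteristic different from two, we prove that it is polynomial-time equivalent to deciding the solvability of systems of polynomial equations. In particular, it is NP-hard, and it is $\exists\bbR$-complete over the real numbers. This holds for two factors of equal rank, for two factors one of which has rank two, and for logarithmically many factors of rank two, even if all entries are $0$ or $\pm1$. The proof encodes configurations of points on the projective line as configurations of linear spaces on a Segre variety. In the opposite direction, we show that for fixed ranks the real and complex problems are decidable in polynomial time.
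\end{abstract}

\maketitle

\section{Introduction}

The \emph{Hadamard product} $A\star B$ of two matrices of the same size is their entry-wise product. If $A$ and $B$ have rank $r$, then $A\star B$ is stored with as many parameters as a matrix of rank $2r$, but its rank can be as large as $r^2$. For this reason, Hadamard products of low-rank matrices are used to compress the layers of neural networks \cite{HYO22}. Products of several low-rank factors also describe Restricted Boltzmann Machines \cite{CMS10}, and the smallest number of factors of a given rank that produce a matrix was studied in \cite{FOW17}.

The task of finding the factors was called the \emph{Hadamard decomposition problem} by Ciaperoni, Gionis and Mannila \cite{CGM24}. Several algorithms have been designed for it, based on alternating or Riemannian optimization, see \cite{CGM24,WVG25,GSSV26,JCM26}. These are local methods, with no guarantee of finding a decomposition whenever one exists. For generic decompositions of higher-order tensors with small ranks, an algebraic algorithm is given in \cite{OV23}. To the best of our knowledge, the complexity of the problem has remained open: it was not known to be NP-hard, nor to be decidable in polynomial time for fixed ranks.

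For other factorization problems the picture is well understood. Exact nonnegative matrix factorization is NP-hard \cite{Vav09}, is complete for the existential theory of the reals \cite{Shi16a}, and is decidable in polynomial time for fixed rank \cite{AGKM12}. Tensor rank over a field is as hard as solving polynomial systems over that field \cite{SS18,Shi16b}. The hardness result closest to our problem is the NP-hardness of weighted low-rank approximation \cite{GG11}. It concerns the situation in which one of the two Hadamard factors is part of the input, and it does not apply when both factors are free.

In this paper, we obtain the corresponding picture for Hadamard decompositions with any number of factors. If the factors have ranks at most $r_1,\ldots,r_k$, the relevant parameter is the product $R=r_1\cdots r_k$. The problem is tractable when $R$ is bounded. When $R$ grows, it encodes arbitrary polynomial systems of size $R^{\Omega(1)}$, however $R$ is distributed among two or more factors.

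\subsection*{Main results and structure of the paper}
In Section~\ref{sec:segre}, we state the problem, translate it into the language of decomposable tensors, and collect some incidence properties of Segre varieties.

In Section~\ref{sec:frames}, we encode a polynomial system as a configuration of triples and harmonic quadruples on the projective line (Proposition~\ref{prop:frames}).

In Section~\ref{sec:hardness}, we prove the main result, Theorem~\ref{thm:main}. To a polynomial system it associates a matrix with entries in $\{0,\pm1\}$ that has a Hadamard decomposition over a field exactly when the system has a solution in that field. We deduce the completeness of the problem (Corollary~\ref{cor:complete}), its dependence on the ground field (Corollary~\ref{cor:fields}), and a lower bound under the Exponential Time Hypothesis (Corollary~\ref{cor:eth}).

In Section~\ref{sec:algorithm}, we give the polynomial-time algorithm for fixed ranks (Theorem~\ref{thm:algorithm}). Our results concern exact decompositions. Approximation within an additive error, and some other questions that we leave open, are discussed in Section~\ref{sec:future}.

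\section{Hadamard decompositions and Segre varieties}\label{sec:segre}

\begin{notation}
Throughout, $\bbF$ is an infinite field of characteristic different from $2$, and $[n]:=\{1,\ldots,n\}$. A \emph{format} is a tuple of integers $\bfr=(r_1,\ldots,r_k)$ with $k\geq2$ and $r_1\geq\cdots\geq r_k\geq2$. We set
\[
R:=r_1\cdots r_k,\qquad T:=\bbF^{r_1}\otimes\cdots\otimes\bbF^{r_k}.
\]
We identify $T$ with $\bbF^R$ through the standard basis, and we write $\langle\,,\rangle$ for the standard bilinear form. A tensor is \emph{decomposable} if it has the form $u^{(1)}\otimes\cdots\otimes u^{(k)}$; the zero tensor is allowed.
\end{notation}

\subsection{The decision problem}

\begin{definition}
An \textbf{$\bfr$-decomposition} over $\bbF$ of a matrix $M\in\bbF^{m\times n}$ is an expression
\[
M=A_1\star\cdots\star A_k,\qquad A_l\in\bbF^{m\times n},\quad \rk A_l\leq r_l .
\]
The \textbf{Hadamard decomposition problem} $\HD(\bbF)$ is the following: given a matrix $M$ with integer entries and a format $\bfr$, decide whether $M$ has an $\bfr$-decomposition over $\bbF$.
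\end{definition}

Our conventions on formats exclude only trivial cases. A factor of rank one rescales rows and columns, so it can be absorbed in another factor. With a single factor, the problem is the computation of a rank.

\begin{definition}
The \textbf{feasibility problem} $\Feas(\bbF)$ is the following: given finitely many polynomials with integer coefficients, decide whether they have a common zero with coordinates in $\bbF$.
\end{definition}

The problem $\Feas(\bbF)$ is NP-hard over every field. The problem $\Feas(\bbR)$ is complete for the class $\exists\bbR$, see \cite{SS17}, and $\Feas(\bbQ)$ is Hilbert's tenth problem over the rational numbers.

\begin{question}\label{question:A}
What is the complexity of $\HD(\bbF)$ when the format is part of the input?
\end{question}

\begin{question}\label{question:B}
Is $\HD(\bbR)$ decidable in polynomial time when the format is fixed?
\end{question}

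We approach both questions through a well-known reformulation. It is often phrased in terms of the face-splitting product, see, e.g., \cite[Section 2]{GSSV26}.

\begin{lemma}\label{lemma:tensors}
A matrix $M\in\bbF^{m\times n}$ has an $\bfr$-decomposition if and only if there are decomposable tensors $u_1,\ldots,u_m,v_1,\ldots,v_n\in T$ with $M_{ij}=\langle u_i,v_j\rangle$ for all $i,j$. In this case $\rk M\leq R$. If moreover $n=\rk M=R$, then some $G\in\GL(T)$ maps every row of $M$ to a decomposable tensor.
\end{lemma}

\begin{proof}
We have $\rk A_l\leq r_l$ if and only if $(A_l)_{ij}=\langle u_i^{(l)},v_j^{(l)}\rangle$ for some vectors $u_i^{(l)},v_j^{(l)}\in\bbF^{r_l}$. The first two assertions follow from
\[
\prod_{l=1}^k\langle u_i^{(l)},v_j^{(l)}\rangle=\langle u_i^{(1)}\otimes\cdots\otimes u_i^{(k)},\,v_j^{(1)}\otimes\cdots\otimes v_j^{(k)}\rangle .
\]
Let $V$ be the matrix with rows $v_1,\ldots,v_n$. The $i$th row of $M$, regarded as a column vector, is $Vu_i$. If $n=\rk M=R$, then $V$ is invertible and we take $G=V^{-1}$.
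\end{proof}

\subsection{Rulings of Segre varieties}

The classes of the non-zero decomposable tensors form the \emph{Segre variety}
\[
\Sigma=\bbP(\bbF^{r_1})\times\cdots\times\bbP(\bbF^{r_k})\subset\bbP(T).
\]
We write $\alpha_1,\ldots,\alpha_k$ for the components of a point $\alpha\in\Sigma$.

\begin{definition}
A \textbf{ruling of direction $\delta$} is a subset of $\Sigma$ obtained by fixing all components except the $\delta$th one. Two points of $\Sigma$ are \textbf{adjacent}, written $\alpha\sim\beta$, if they differ in exactly one component.
\end{definition}

A ruling of direction $\delta$ is the projectivization of an $r_\delta$-dimensional subspace of $T$, and $\alpha\mapsto\alpha_\delta$ is a projective isomorphism from it to $\bbP(\bbF^{r_\delta})$. Two adjacent points lie on a unique common ruling.

\begin{lemma}\label{lemma:segre}
The following hold.
\begin{enumerate}
\item If $u,u'\in T$ are linearly independent and $u$, $u'$, $u+u'$ are decomposable, then $[u]\sim[u']$.
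\item A point of $\Sigma$ adjacent to two distinct points of a ruling lies on that ruling.
\item Let $\alpha,\beta,\alpha',\beta'$ be four distinct points such that $\alpha,\beta$ lie on a ruling $\Lambda$, the points $\alpha',\beta'$ lie on a ruling $\Lambda'$, and $\alpha\sim\alpha'$, $\beta\sim\beta'$. Then $\Lambda$ and $\Lambda'$ have the same direction $\delta$. If $\Lambda\neq\Lambda'$, then $\alpha_\delta=\alpha'_\delta$ and $\beta_\delta=\beta'_\delta$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Suppose that $[u]$ and $[u']$ differ in the $l$th component and in another one. Separating the $l$th factor from the others, write $u=a\otimes b$ and $u'=a'\otimes b'$. Then $a,a'$ are independent, and so are $b,b'$. Hence this flattening of $u+u'$ has rank two, a contradiction.

(2) Let $\alpha\neq\beta$ lie on a ruling of direction $\delta$, and let $\gamma$ be adjacent to both. If $\gamma$ is not on the ruling, then it differs from both points in a component other than the $\delta$th. Adjacency gives $\alpha_\delta=\gamma_\delta=\beta_\delta$, a contradiction.

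(3) Let $\delta$ be the direction of $\Lambda$. If $\alpha'\in\Lambda$, then $\beta'$ is adjacent to the two points $\alpha',\beta$ of $\Lambda$. By (2) we get $\beta'\in\Lambda$, so $\Lambda'=\Lambda$. The same holds if $\beta'\in\Lambda$. If neither point is on $\Lambda$, adjacency gives $\alpha'_\delta=\alpha_\delta$ and $\beta'_\delta=\beta_\delta$. In particular $\alpha'_\delta\neq\beta'_\delta$, so $\Lambda'$ has direction $\delta$.
\end{proof}

The following example shows the mechanism behind our reduction.

\begin{example}\label{example:crossratio}
Let $\bfr=(2,2)$ and $\lambda\in\bbF$. Consider the $10\times4$ matrix $M_\lambda$ whose rows are the four unit vectors and
\[
(1,1\,|\,0,0),\quad(0,0\,|\,1,1),\quad(1,0\,|\,1,0),\quad(0,1\,|\,0,1),\quad(1,1\,|\,1,1),\quad(1,-1\,|\,1,\lambda).
\]
If $\lambda=-1$, all rows are decomposable tensors, so $M_{-1}$ has an $\bfr$-decomposition. Conversely, suppose that $M_\lambda$ has one, and let $G$ be as in Lemma~\ref{lemma:tensors}. The first six rows force $G$ to map the two halves of $\bbF^2\oplus\bbF^2$ to disjoint rulings of $\bbP^1\times\bbP^1$. This identifies each half with the same factor $\bbP^1$. By Lemma~\ref{lemma:segre}(3), each of the last four rows says that a point of the first half and a point of the second half have the same image. Comparing cross-ratios, we get $\lambda=-1$.
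\end{example}

\section{Harmonic configurations on the projective line}\label{sec:frames}

\begin{notation}
We identify $\bbP^1=\bbP(\bbF^2)$ with $\bbF\cup\{\infty\}$ by $[(p,q)]\mapsto p/q$. The vectors
\[
\varepsilon_1=(1,0),\qquad\varepsilon_2=(0,1),\qquad\varepsilon_3=(1,1),\qquad\varepsilon_4=(1,-1)
\]
represent $\infty,0,1,-1$, respectively.
\end{notation}

\begin{definition}
A \textbf{frame} is an ordered tuple of three or four distinct \emph{labels}. If the label $a$ is the $i$th entry of the frame $\Phi$, we set $\varepsilon(\Phi,a):=\varepsilon_i$. A \textbf{configuration} is a finite set $\calF$ of frames. A \textbf{realization} of $\calF$ over $\bbF$ assigns a point $x_a\in\bbP^1$ to every label $a$ in such a way that, for every $\Phi\in\calF$, there is $g_\Phi\in\GL_2(\bbF)$ with
\[
[g_\Phi\,\varepsilon(\Phi,a)]=x_a\qquad\text{for all }a\in\Phi .
\]
Two frames are \textbf{neighbors} if they share at least two labels. The configuration is \textbf{connected} if the graph of this relation is connected and, for every label, so is the subgraph induced on the frames containing that label.
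\end{definition}

Thus a triple asks for three distinct points, and a quadruple asks for four distinct points in harmonic position. Labels that do not lie in a common frame may be sent to the same point.

\begin{example}\label{example:harmonic}
We use two kinds of harmonic quadruples.
\begin{enumerate}
\item The quadruple $(\infty,m,a,b)$ is harmonic if and only if $a,b,m\in\bbF$, $a\neq b$ and $a+b=2m$. Indeed, the projective transformations fixing $\infty$ are the affine ones.
\item For $w\in\bbF$, the quadruple $(w,-w,1,y)$ is harmonic if and only if $w\notin\{0,\pm1\}$ and $y=w^2$. Indeed, the first condition says that the first three points are distinct. Under this condition, $z\mapsto(z+w)/(z-w)$ sends $w$ to $\infty$, sends $-w$ to $0$, and takes opposite values at $1$ and $w^2$.
\end{enumerate}
\end{example}

An \emph{elementary system} is a non-empty list of equations of the forms
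\[
a+b=c+d\qquad\text{and}\qquad b=a^2,
\]
where each letter stands for an unknown or for one of the constants $0,1$. Any system of polynomials with integer coefficients can be converted in polynomial time into an elementary system that is solvable over the same fields $\bbF$. To do so, we build the coefficients from $1$ by doubling and adding, introduce an unknown for every intermediate result, and express products by means of $(a+b)^2=a^2+b^2+2ab$.

The next proposition is a one-dimensional variant of von Staudt's constructions, which underlie Mn\"ev's universality theorem \cite{Mne88}. The use of free auxiliary points to avoid coincidences is standard in that context, see, e.g., \cite{LV13}.

\begin{proposition}\label{prop:frames}
From an elementary system $\calP$ with $e$ equations, one can compute in polynomial time a connected configuration $\calF$ with $O(e)$ frames such that, for every $\bbF$, the system $\calP$ has a solution in $\bbF$ if and only if $\calF$ has a realization over $\bbF$.
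\end{proposition}

\begin{proof}
\emph{Step 1: preparing the squares.} We replace each equation $b=a^2$ by the following ones, in seven new unknowns:
\begin{gather*}
w_++0=w+a,\qquad w_-+a=w+0,\qquad z+0=y+b,\qquad y_++y_-=z+z,\\
y=w^2,\qquad y_+=w_+^2,\qquad y_-=w_-^2 .
\end{gather*}
Since $(w+a)^2+(w-a)^2=2w^2+2a^2$, they imply $b=a^2$. Conversely, if $b=a^2$, they can be solved with any value of $w$. As $\bbF$ is infinite, we can arrange that $w,w_+,w_-\notin\{0,\pm1\}$. Next, for every unknown $w$ that is squared in the new system, we add an unknown $\bar w$ and the equation $w+\bar w=0+0$.

The resulting system $\calP'$ is solvable if and only if $\calP$ is. In that case it has a solution in which no squared unknown lies in $\{0,\pm1\}$. Every unknown of $\calP'$ occurs in a linear equation.

\emph{Step 2: the frames.} We take as labels the symbols $\infty,0,1$ and the unknowns of $\calP'$, and we include the triple $(\infty,0,1)$. For every equation $y=w^2$ we include the quadruple $(w,\bar w,1,y)$. For every equation $a+b=c+d$ we introduce four new labels $p,q,m,m'$ and the quadruples
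\begin{equation}\label{eq:sum}
(\infty,m,a,p),\qquad(\infty,m,c,q),\qquad(\infty,m',b,q),\qquad(\infty,m',d,p).
\end{equation}

Consider a realization, and denote each point by its label. After a projective transformation, the labels $\infty,0,1$ are sent to the points with the same names. By Example~\ref{example:harmonic}(1), all unknowns take finite values, and \eqref{eq:sum} gives $a+p=c+q$ and $b+q=d+p$. Adding these, we get $a+b=c+d$. In particular $\bar w=-w$, and then $y=w^2$ by Example~\ref{example:harmonic}(2). Hence $\calP'$ is solvable.

Conversely, take a solution of $\calP'$ as at the end of Step 1. The quadruples $(w,\bar w,1,y)$ are harmonic. For each linear equation, choose $p\in\bbF$ and set $q=p+a-c$, $m=(a+p)/2$ and $m'=(d+p)/2$. For all but finitely many $p$ we have $p\notin\{a,d\}$ and $q\notin\{b,c\}$, and then the quadruples \eqref{eq:sum} are harmonic.

\emph{Step 3: connectedness.} We add two labels $\omega,\omega'$. For any two distinct labels $a,b$ lying in a common frame of Step 2, we add the triple $(a,b,\omega)$. For every label $a$ of Step 2, we add the triple $(a,\omega,\omega')$. Realizability is unchanged, since $\omega$ and $\omega'$ can be sent to two distinct points not used so far.

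A frame of Step 2 containing $a$ is a neighbor of some $(a,b,\omega)$. The triples $(a,b,\omega)$ and $(b,a,\omega)$ are neighbors of $(a,\omega,\omega')$. The triples $(a,\omega,\omega')$ are pairwise neighbors. Hence the configuration is connected. Each equation of $\calP$ contributes a bounded number of frames.
\end{proof}

\section{On the hardness of Hadamard decompositions}\label{sec:hardness}

In this section, we answer Question~\ref{question:A}.

\begin{theorem}\label{thm:main}
From a system $\calP$ of polynomials with integer coefficients one can compute in polynomial time an integer $t$, polynomially bounded in the size of $\calP$, with the following property. Let $\bfr$ be any format such that
\[
r_2\geq t\qquad\text{or}\qquad R\geq t^9 .
\]
Then one can compute, in time polynomial in $R$ and in the size of $\calP$, a matrix $M$ such that:
\begin{enumerate}
\item $M$ has $R$ columns, rank $R$, entries in $\{0,\pm1\}$, and at most four non-zero entries in each row;
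\item for every infinite field $\bbF$ of characteristic different from $2$, the matrix $M$ has an $\bfr$-decomposition over $\bbF$ if and only if $\calP$ has a solution in $\bbF$.
\end{enumerate}
If $\calP$ is an elementary system with $e$ equations, then $t=O(e)$.
\end{theorem}

The proof follows the pattern of Example~\ref{example:crossratio}:
\begin{enumerate}
\item we split $T$ into blocks and assign to each frame a connected family of blocks;
\item we write rows that force each block to be mapped into a ruling of $\Sigma$;
\item we write rows that glue the points of two blocks carrying the same label;
\item we show by a dimension count that each block fills its ruling, so that the gluing produces a realization.
\end{enumerate}

\subsection{Layouts}

\begin{notation}
Fix $d\in\{1,2\}$ and set $s:=r_d$. A \emph{cell} is an element of $\prod_{l\neq d}[r_l]$. Two cells are \emph{adjacent} if they differ in exactly one entry. For a cell $h$, we denote by $e_h$ the corresponding tensor product of unit vectors. Writing the $d$th factor last, we have
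\[
T=\bigoplus_h\ e_h\otimes\bbF^s .
\]
We denote by $f_1,\ldots,f_s$ the unit vectors of $\bbF^s$, and we identify $\bbF^2$ with the span of $f_1,f_2$.
\end{notation}

\begin{definition}\label{def:layout}
A \textbf{layout} of a configuration $\calF$ consists of an index $d\in\{1,2\}$, a set of cells $\calC$ and a surjection $\calC\to\calF$, $h\mapsto\Phi_h$, such that:
\begin{enumerate}
\item every fiber is connected with respect to adjacency;
\item for any two distinct fibers, some cell of the first is adjacent to some cell of the second;
\item if $d=2$, then $\calC$ consists of $r_1$ pairwise adjacent cells and every fiber has more than $R/r_1$ elements.
\end{enumerate}
Two cells $h,h'\in\calC$ are \textbf{linked} if they are adjacent and $\Phi_h,\Phi_{h'}$ share at least two labels. This includes the case $\Phi_h=\Phi_{h'}$.
\end{definition}

\begin{remark}\label{rmk:connected}
Suppose that $\calF$ is connected. By conditions (1) and (2), the graph of links on $\calC$ is connected. For the same reason, for every label $a$, the subgraph induced on the cells $h$ with $a\in\Phi_h$ is connected.
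\end{remark}

\begin{lemma}\label{lemma:layout}
Let $\calF=\{\Phi^1,\ldots,\Phi^t\}$ with $t\geq2$. If $r_2\geq t$ or $R\geq t^9$, then $\calF$ has a layout, computable in time polynomial in $R$.
\end{lemma}

\begin{proof}
Set $S:=R/r_1=r_2\cdots r_k$. We distinguish three cases.

\emph{Case 1: $r_2\geq t$.} We take $d=1$ and choose $t$ cells that differ only in the entry belonging to $[r_2]$, one for each frame.

\emph{Case 2: $r_2<t$ and $S\geq t^4$.} We take $d=1$ and split $r_2,\ldots,r_k$ into three consecutive groups. The first is the shortest initial segment with product at least $t$. Its product is smaller than $t^2$, because all its terms are smaller than $t$. The second is chosen in the same way among the remaining terms. The third has product larger than $S/t^4\geq1$, so it is non-empty.

A Cartesian product of complete graphs has a Hamiltonian path: traverse a Hamiltonian path of the product of all factors but the last, alternately forwards and backwards, once for each vertex of the last factor. Applying this to the three groups, we find the grid $[t]\times[t]\times[2]$ as a subgraph of the adjacency graph of cells. We now use the standard complete minor of this grid, and assign to $\Phi^i$ the cells
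\[
\{(i,j,1):j\in[t]\}\ \cup\ \{(j,i,2):j\in[t]\}.
\]
These sets are pairwise disjoint. The $i$th one is connected through the edge between $(i,i,1)$ and $(i,i,2)$. The edge between $(i,j,1)$ and $(i,j,2)$ joins it to the $j$th one.

\emph{Case 3: $r_2<t$ and $S<t^4$.} Then $R\geq t^9$, so $r_1=R/S>t^5\geq t(S+1)$. We take $d=2$, choose $r_1$ cells that differ only in the entry belonging to $[r_1]$, and distribute all of them so that each frame receives at least $S+1$.
\end{proof}

\subsection{The matrix of a layout}

Given a layout, let $M$ be the matrix whose rows are the following vectors of $T=\bbF^R$:
\begin{enumerate}
\item[(R1)] $e_h\otimes f_c$, for all cells $h$, whether in $\calC$ or not, and all $c\in[s]$;
\item[(R2)] $e_h\otimes(f_c+f_{c'})$, for all $h\in\calC$ and $1\leq c<c'\leq s$;
\item[(R3)] $e_h\otimes\varepsilon(\Phi_h,a)+e_{h'}\otimes\varepsilon(\Phi_{h'},a)$, for all linked $h,h'\in\calC$ and all labels $a$ common to $\Phi_h$ and $\Phi_{h'}$.
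\end{enumerate}
There are $O(R^2)$ rows, and those in (R1) form an identity matrix. Hence $M$ satisfies part (1) of Theorem~\ref{thm:main}.

\begin{proposition}\label{prop:matrix}
Let $\calF$ be a connected configuration and let $M$ be the matrix of a layout of $\calF$. Then $M$ has an $\bfr$-decomposition over $\bbF$ if and only if $\calF$ has a realization over $\bbF$.
\end{proposition}

\begin{proof}
\emph{From a realization to a decomposition.} Choose a vector $\hat x_a\in\bbF^2$ representing each point $x_a$. For $h\in\calC$, let $g_h\in\GL_s(\bbF)$ act as $g_{\Phi_h}$ on $\bbF^2$ and fix $f_3,\ldots,f_s$. For the other cells, let $g_h$ be the identity. Define $G\in\GL(T)$ by $G(e_h\otimes v)=e_h\otimes g_hv$.

The map $G$ sends the rows (R1) and (R2) to decomposable tensors. It sends a row (R3) to a tensor of the form $(\lambda e_h+\lambda'e_{h'})\otimes\hat x_a$, which is decomposable because $h$ and $h'$ are adjacent. The entry of $M$ in the row $z\in T$ and in the column $(h,c)$ is
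\[
\langle z,\,e_h\otimes f_c\rangle=\langle Gz,\ e_h\otimes(g_h^{-1})^{\mathsf T}f_c\rangle .
\]
By Lemma~\ref{lemma:tensors}, the matrix $M$ has an $\bfr$-decomposition.

\emph{From a decomposition to a realization.} By Lemma~\ref{lemma:tensors}, some $G\in\GL(T)$ maps all rows of $M$ to decomposable tensors. For $h\in\calC$, set $W_h:=G(e_h\otimes\bbF^s)$. These subspaces have dimension $s$, and their sum is direct.

By (R1), (R2) and Lemma~\ref{lemma:segre}(1), the points $[G(e_h\otimes f_c)]$, $c\in[s]$, are pairwise adjacent. By Lemma~\ref{lemma:segre}(2), they lie on one ruling $\Lambda_h$, so that
\[
\bbP(W_h)\subset\Lambda_h .
\]
Let $\delta_h$ be the direction of $\Lambda_h$. For non-zero $v\in\bbF^2$, let $\pi_h(v)$ be the $\delta_h$th component of $[G(e_h\otimes v)]$. Then $\pi_h$ induces a projective isomorphism from $\bbP^1$ onto a line $L_h\subset\bbP(\bbF^{r_{\delta_h}})$.

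Let $h,h'$ be linked, and let $a\neq b$ be labels common to their frames. The four points
\begin{align*}
\alpha&=[G(e_h\otimes\varepsilon(\Phi_h,a))], & \beta&=[G(e_h\otimes\varepsilon(\Phi_h,b))],\\
\alpha'&=[G(e_{h'}\otimes\varepsilon(\Phi_{h'},a))], & \beta'&=[G(e_{h'}\otimes\varepsilon(\Phi_{h'},b))]
\end{align*}
are distinct, since $W_h\cap W_{h'}=0$. By (R3) and Lemma~\ref{lemma:segre}(1), we have $\alpha\sim\alpha'$ and $\beta\sim\beta'$. By Lemma~\ref{lemma:segre}(3), we get $\delta_h=\delta_{h'}$. Moreover, if $\Lambda_h\neq\Lambda_{h'}$, then
\begin{equation}\label{eq:glue}
\pi_h(\varepsilon(\Phi_h,a))=\pi_{h'}(\varepsilon(\Phi_{h'},a))\ \text{ for every common label }a,\qquad\text{and}\qquad L_h=L_{h'} .
\end{equation}
The last equality holds because the two lines share two points. By Remark~\ref{rmk:connected}, all rulings $\Lambda_h$ have the same direction $\delta$. Clearly $r_\delta\geq s$.

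\begin{claim}\label{claim:full}
We have $r_\delta=s$.
\end{claim}

We first show how the claim concludes the proof. It gives $\Lambda_h=\bbP(W_h)$, so the rulings $\Lambda_h$ are pairwise distinct and \eqref{eq:glue} holds for all linked cells. By Remark~\ref{rmk:connected}, all lines $L_h$ are equal to one line $L$, and the point
\[
x_a:=\pi_h(\varepsilon(\Phi_h,a))\in L
\]
does not depend on the choice of a cell $h$ with $a\in\Phi_h$. Fix a projective isomorphism $L\simeq\bbP^1$. Every frame is of the form $\Phi_h$, and $\pi_h$ is induced by an element of $\GL_2(\bbF)$. Hence the points $x_a$ form a realization.

\emph{Proof of Claim~\ref{claim:full}.} Suppose that $r_\delta>s=r_d$. Since the format is non-increasing, this forces $d=2$ and $\delta=1$. In particular, condition (3) of Definition~\ref{def:layout} applies.

Take two linked cells, and let $K$ be the union of their fibers. The cells of $K$ are pairwise linked, and $|K|>R/r_1$. Suppose that the rulings $\Lambda_h$, $h\in K$, are not all equal. By \eqref{eq:glue}, two cells of $K$ with different rulings have the same line. Two cells with the same ruling can both be compared with a third cell having a different ruling, so they also have the same line. Thus $L_h=\bbP(\widehat L)$ for a single plane $\widehat L\subset\bbF^{r_1}$ and all $h\in K$. It follows that
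\[
\bigoplus_{h\in K}G(e_h\otimes\bbF^2)\ \subset\ \widehat L\otimes\bbF^{r_2}\otimes\cdots\otimes\bbF^{r_k} .
\]
This gives $2|K|\leq2R/r_1$, a contradiction.

Hence linked cells have the same ruling. By Remark~\ref{rmk:connected}, all the $W_h$ lie in one subspace of dimension $r_1$. But their sum has dimension $|\calC|\,s=r_1r_2>r_1$. This contradiction proves the claim.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
If $\calP$ is not elementary, convert it into an elementary system. Let $\calF$ be the configuration of Proposition~\ref{prop:frames} and let $t=|\calF|\geq2$. Take the layout of Lemma~\ref{lemma:layout} and its matrix $M$. None of these depends on $\bbF$. We have already checked part (1), and part (2) follows from Propositions~\ref{prop:frames} and~\ref{prop:matrix}.
\end{proof}

\subsection{Consequences}

\begin{corollary}[Completeness of the Hadamard decomposition problem]\label{cor:complete}
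The problems $\HD(\bbF)$ and $\Feas(\bbF)$ are equivalent under polynomial-time many-one reductions. In particular, $\HD(\bbF)$ is NP-hard, $\HD(\bbR)$ is $\exists\bbR$-complete, and $\HD(\bbQ)$ is equivalent to Hilbert's tenth problem over $\bbQ$. This remains true if the entries are restricted to $\{0,\pm1\}$ and the formats are restricted to any one of the following families:
\begin{enumerate}
\item $(r,\ldots,r)$ with a fixed number $k\geq2$ of factors, for instance $(r,r)$;
\item $(r,s)$ with $s\geq2$ fixed;
\item $(s,\ldots,s)$ with $s\geq2$ fixed and a variable number of factors.
\end{enumerate}
\end{corollary}

\begin{proof}
Each family contains a format with $R\geq t^9$ and $R$ polynomially bounded in $t$. Thus Theorem~\ref{thm:main} reduces $\Feas(\bbF)$ to the restricted problem.

Conversely, we may replace each $r_l$ by $\min\{r_l,m,n\}$. Take as unknowns the coordinates of the vectors $u_i^{(l)},v_j^{(l)}$ from the proof of Lemma~\ref{lemma:tensors}, the entries of the $A_l$, and the entries of the partial products $A_1\star\cdots\star A_l$. The existence of a decomposition is then expressed by polynomially many equations of degree at most two.
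\end{proof}

\begin{remark}
The \emph{$s$th Hadamard rank} of a matrix is the least number of matrices of rank at most $s$ of which it is the Hadamard product \cite{FOW17}. A decomposition can always be lengthened by all-ones factors. Hence case (3) says that, for every fixed $s\geq2$, deciding whether the $s$th Hadamard rank is at most $k$ is as hard as $\Feas(\bbF)$. In the hard instances, $k=\log_s n$.
\end{remark}

Applying Theorem~\ref{thm:main} to a single univariate polynomial, we obtain the following.

\begin{corollary}\label{cor:fields}
For every $f\in\bbZ[x]$ there are an integer $r$ and a matrix with entries in $\{0,\pm1\}$ that has an $(r,r)$-decomposition over $\bbF$ if and only if $f$ has a root in $\bbF$.
\end{corollary}

For example, $f=x^2+1$ gives a matrix with a complex decomposition but no real one, and $f=x^2-2$ gives a matrix with a real decomposition but no rational one.

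\begin{corollary}\label{cor:eth}
Assume the Exponential Time Hypothesis. Then no algorithm decides the existence of an $(r,r)$-decomposition over $\bbF$ in time $2^{o(r)}\ell^{O(1)}$, where $\ell$ is the size of the input.
\end{corollary}

\begin{proof}
Under the hypothesis, the satisfiability of $3$-CNF formulas with $c$ clauses cannot be decided in time $2^{o(c)}$, by the sparsification lemma of \cite{IPZ01}. Such a formula is expressed by the equations $x=x^2$ for its variables, together with the vanishing, for each clause, of a product of three factors of the form $x$ or $1-x$. This gives an elementary system with $O(c)$ equations. We apply Theorem~\ref{thm:main} with $\bfr=(t,t)$, where $t=O(c)$.
\end{proof}

\begin{remark}\label{rmk:approx}
The systems in the last proof are solvable over $\bbQ$ whenever they are solvable over $\bbR$. Hence, unless $\mathrm{P}=\mathrm{NP}$, no polynomial-time algorithm finds a rational $(r,r)$-decomposition of every matrix that has one. In particular, no polynomial-time algorithm returns rational matrices $A,B$ of rank at most $r$ for which $\|M-A\star B\|$ is always within a multiplicative factor of the infimum.
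\end{remark}

\section{A polynomial-time algorithm for fixed ranks}\label{sec:algorithm}

We now answer Question~\ref{question:B}. A decomposition involves a number of unknowns that grows with the size of the matrix. We reduce it to a number that depends only on the format, and then apply a decision procedure for real algebraic sets. The same strategy was used for nonnegative factorizations in \cite{AGKM12}.

\begin{theorem}\label{thm:algorithm}
Let $\bbF$ be $\bbR$ or $\bbC$. Whether an integer $m\times n$ matrix of bit size $\ell$ has an $\bfr$-decomposition over $\bbF$ can be decided in time
\[
2^{R^{O(1)}}\,(m+n)^{O(R^2)}\,\ell^{O(1)} .
\]
If the matrix has rank exactly $R$, then time $2^{R^{O(1)}}\ell^{O(1)}$ suffices.
\end{theorem}

\begin{notation}
Let $\rho=\rk M\geq1$ and fix a factorization $M=XY^{\mathsf T}$ with $X\in\bbF^{m\times\rho}$ and $Y\in\bbF^{n\times\rho}$. We denote by $x_i$ and $y_j$ the rows of $X$ and $Y$, regarded as column vectors.
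\end{notation}

\begin{lemma}\label{lemma:separate}
The matrix $M$ has an $\bfr$-decomposition if and only if there are $P,Q\in\bbF^{R\times R}$ and $C,D\in\bbF^{\rho\times R}$ such that:
\begin{enumerate}
\item $P^{\mathsf T}Q=(CP)^{\mathsf T}(DQ)$;
\item for every $i\in[m]$, the image of $P$ contains a decomposable tensor $u_i$ with $Cu_i=x_i$;
\item for every $j\in[n]$, the image of $Q$ contains a decomposable tensor $v_j$ with $Dv_j=y_j$.
\end{enumerate}
\end{lemma}

\begin{proof}
Condition (1) says that $\langle u,v\rangle=\langle Cu,Dv\rangle$ for all $u$ in the image of $P$ and all $v$ in the image of $Q$. Thus the three conditions give $\langle u_i,v_j\rangle=\langle x_i,y_j\rangle=M_{ij}$, and Lemma~\ref{lemma:tensors} applies.

Conversely, let $u_i,v_j$ be as in Lemma~\ref{lemma:tensors}, and let $U,V$ be the matrices having them as rows. From $UV^{\mathsf T}=XY^{\mathsf T}$ we get $Vu_i=Yx_i$ and $Uv_j=Xy_j$. Let $X^+$ and $Y^+$ be left inverses of $X$ and $Y$, and set $C=Y^+V$ and $D=X^+U$. Then $Cu_i=x_i$ and $Dv_j=y_j$. Choose $P$ and $Q$ whose images are the spans of the $u_i$ and of the $v_j$, respectively. Since $\langle u_i,v_j\rangle=\langle Cu_i,Dv_j\rangle$ for all $i,j$, condition (1) follows by bilinearity.
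\end{proof}

Once $P,Q,C,D$ are fixed, each row and each column can be tested separately. We exploit this by means of the following bounds.

\begin{theorem}[Renegar \cite{Ren92}]\label{thm:renegar}
Consider an existential formula over $\bbR$ of bit length $\tau$, with $\nu$ variables in total, involving $p$ integer polynomials of degree at most $\Delta\geq2$.
\begin{enumerate}
\item An equivalent quantifier-free formula, with integer polynomials of degree at most $(p\Delta)^{O(\nu)}$, can be computed in time $(p\Delta)^{O(\nu^2)}\tau^{O(1)}$.
\item If there are no free variables, the truth of the formula can be decided in time $(p\Delta)^{O(\nu)}\tau^{O(1)}$.
\end{enumerate}
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:algorithm}]
We treat $\bbF=\bbR$. For $\bbF=\bbC$, one splits every unknown into its real and imaginary parts. We compute $\rho$ and rational matrices $X,Y$ by Gaussian elimination. If $\rho=0$ the answer is positive, and if $\rho>R$ it is negative. Otherwise, consider the formula
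\[
\psi(P,C,x):\qquad\exists\,z,u^{(1)},\ldots,u^{(k)}\quad Pz=u^{(1)}\otimes\cdots\otimes u^{(k)}\ \text{ and }\ CPz=x .
\]
It has $O(R^2)$ variables and at most $2R$ equations, of degree at most $R$. By Theorem~\ref{thm:renegar}(1), we can compute in time $2^{R^{O(1)}}$ an equivalent quantifier-free formula $\bar\psi$, whose length and degrees are at most $2^{R^{O(1)}}$. By Lemma~\ref{lemma:separate}, we have to decide the sentence
\[
\exists\,P,Q,C,D\qquad P^{\mathsf T}Q=(CP)^{\mathsf T}(DQ)\ \wedge\ \bigwedge_{i=1}^m\bar\psi(P,C,x_i)\ \wedge\ \bigwedge_{j=1}^n\bar\psi(Q,D,y_j).
\]
It has at most $4R^2$ variables and involves $(m+n)2^{R^{O(1)}}$ polynomials of degree $2^{R^{O(1)}}$. After clearing denominators, its bit length is $2^{R^{O(1)}}\ell^{O(1)}$. The first bound follows from Theorem~\ref{thm:renegar}(2).

Now let $\rho=R$. Choose $I\subset[m]$ such that the matrices $x_ix_i^{\mathsf T}$, $i\in I$, form a basis of the span of all the $x_ix_i^{\mathsf T}$. Choose $J\subset[n]$ in the same way for the $y_j$. Then $|I|,|J|\leq R^2$, and a quadratic form vanishing on the $x_i$ with $i\in I$ vanishes on all the $x_i$. Applying this to squares of linear forms, we see that the $x_i$ with $i\in I$ span $\bbF^R$. The same holds for $J$, so the submatrix $M_{I,J}$ has rank $R$.

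If $M$ has an $\bfr$-decomposition, then so does $M_{I,J}$. Conversely, let $u_i,v_j$ be decomposable tensors with $\langle u_i,v_j\rangle=\langle x_i,y_j\rangle$ for $i\in I$ and $j\in J$. These are two rank factorizations of $M_{I,J}$, so $u_i=Gx_i$ and $v_j=(G^{-1})^{\mathsf T}y_j$ for some invertible $G$. The decomposable tensors are the common zeros of quadratic forms, namely the $2\times2$ minors of the flattenings. Hence $Gx_i$ and $(G^{-1})^{\mathsf T}y_j$ are decomposable for all $i\in[m]$ and $j\in[n]$, and $M$ has an $\bfr$-decomposition. The second bound follows by applying the first one to $M_{I,J}$.
\end{proof}

\section{Future works}\label{sec:future}

We conclude with some problems that our arguments do not reach.

\subsection{Approximation within an additive error}
Remark~\ref{rmk:approx} excludes multiplicative guarantees for the least-squares problem, but not additive ones. A matrix without an $\bfr$-decomposition might be a limit of matrices that have one, and the maps $G$ of Lemma~\ref{lemma:tensors} may degenerate along such a sequence.

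\begin{question}
Is it NP-hard to decide whether a matrix lies in the closure of the set of matrices with an $(r,r)$-decomposition?
\end{question}

\subsection{Matrices without zeros}
The matrices of Theorem~\ref{thm:main} are sparse, and their zeros are what allows the maps $g_h$ to be chosen independently of each other. It would be interesting to know whether the problem remains hard for matrices with positive entries.

\subsection{Fixed-parameter tractability}
By Theorem~\ref{thm:algorithm}, the exponent of the input size can be made independent of the format when $\rk M=R$. We do not know whether this is possible over $\bbR$ for matrices of smaller rank.

\end{document}
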